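# Break divisors and Donaldson–Thomas invariants of loop quivers by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konvalinka, Reineke and Tewari gave a modular description of the break divisors on a complete multigraph. They deduced that the symmetric group action on these divisors extends the action on parking functions, and that its orbits are counted by the Donaldson–Thomas invariants of a loop quiver. We give a short proof of their whole theorem from the definitions. Break divisors are found by minimizing a sum of squares, and parking functions by minimizing a sum. One average over roots of unity then counts the orbits, with no parity cases.

## 1. Introduction

### The theorem

Fix integers $m,n\ge1$, and let $K_n^m$ be the graph on $[n]=\{1,\dots,n\}$ with $m$ edges between any two distinct vertices. Put
$$N=mn,\qquad g_k=m\binom k2-k+1,\qquad g=g_n .$$
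Thus $g_k$ is the genus of an induced subgraph on $k$ vertices. We write $x(S)=\sum_{i\in S}x_i$ and $\|x\|^2=\sum_i x_i^2$. The indicator vector of $S$ is $\mathbf 1_S$, and the all-ones vector is $\mathbf 1$.

As in [KRT], the *break divisors* and *parking functions* of $K_n^m$ form the sets
$$
\begin{aligned}
\mathsf{Break}&=\{x\in\mathbb Z^n:\ x([n])=g,\ \ x(S)\ge g_{|S|}\text{ for all nonempty }S\subseteq[n]\},\\
\mathsf{Park}&=\{a\in\mathbb Z_{\ge0}^{\,n-1}:\ \#\{i:a_i<mk\}\ge k\text{ for }0<k<n\}.
\end{aligned}
$$
Break divisors are nonnegative, since $g_1=0$. Let
$$\mathcal D=\{x\in\{0,\dots,N-1\}^n:\ x([n])\equiv g \pmod N\}.$$
The *shift* $T$ subtracts $m$ from every coordinate of a vector, modulo $N$. It preserves $\mathcal D$ and commutes with permutations of the coordinates. So $S_n$ acts on the set $\widehat{\mathcal D}$ of $T$-orbits in $\mathcal D$. We call $T$-orbits *shift classes*. (The shift in [KRT] is $T^{-1}$, which has the same classes.)

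Finally, let $F(t)=1+tF(t)^{m+1}$ be the generating series of $(m+1)$-ary trees, and put $\varepsilon=(-1)^m$. The numerical Donaldson–Thomas invariants of the $(m+1)$-loop quiver are defined [R, Definition 3.1] by
$$F(\varepsilon t)=\prod_{d\ge1}(1-t^d)^{-\varepsilon^d\,d\,\mathrm{DT}^{m+1}_d}.\tag{1}$$

**Theorem** ([KRT, Theorem 3.7]). *For all $m,n\geq 1$:*

**(a)** *$\mathsf{Break}\cong\widehat{\mathcal D}$ as $S_n$-sets.*

**(b)** *$\mathsf{Break}\cong\mathsf{Park}$ as $S_{n-1}$-sets.*

**(c)** *The number of $S_n$-orbits on $\mathsf{Break}$, and hence on $\widehat{\mathcal D}$, is*
$$\frac1{n^2}\sum_{d\mid n}(-1)^{m(n+d)}\mu(n/d)\binom{(m+1)d-1}{md}=\mathrm{DT}^{m+1}_n .$$

In particular, the permutation representations in (a), and those in (b), are isomorphic.

### Previous proofs

Konvalinka, Sulzgruber and Tewari [KST], building on [KT], proved (a), (b) and the orbit formula for $m=1$. The closed formula for $\mathrm{DT}^{m+1}_n$ is due to Reineke [R, Theorem 3.2]. The simplest proof of the whole theorem that I know is the one in [KRT]. It has four stages.

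1. A lattice path and dominance order argument shows that a shift class contains at most one break divisor.
2. Existence follows by comparing cardinalities. This uses Cayley's formula and the theorem that break divisors are equinumerous with spanning trees, obtained from [ABKS] or from Postnikov's theorem on trimmed zonotopes [P, Corollary 11.5].
3. Pollak's circular parking argument and the cycle lemma give (b).
4. The orbits are counted using von Sterneck's formula and the evaluation of Ramanujan sums, with cases according to $m \bmod 2$ and $n \bmod 4$.

Two other routes give parts of the theorem. As remarked in [KST], where the observation is credited to Backman, and in [KRT], one can appeal to the general theorems on unique break and reduced representatives of divisor classes [ABKS, BN]. Those theorems contain the difficulty of (a) and (b). Also, Reineke, Rhoades and Tewari [RRT] extended the orbit interpretation of DT invariants to symmetric quivers with a loop at every vertex. They use orbit harmonics, zonotopal algebras and Efimov's work on cohomological Hall algebras.

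### What is new

The contribution of this note is the proof. Its main point is identity (3) below, which replaces stages 1 and 2 together. It gives both existence and uniqueness directly for unsorted vectors, so we need no lattice paths, no polytopes and no prior count of break divisors. Its linear analogue (4) replaces stage 3. In stage 4, the sign $(-1)^{m(n+d)}$ appears as a product of roots of unity, which removes the case analysis.

We use no result about divisors, spanning trees, parking functions or quivers. The only theorems quoted are Lagrange inversion and Möbius inversion. They serve only to rederive Reineke's formula, which [KRT] cites.

The underlying methods are classical. Mikhalkin and Zharkov [MZ] obtained break divisors from tropical theta functions, which are defined by a quadratic optimization. Baker and Shokrieh [BS] characterized reduced divisors by minimizing a potential. Identity (3) reflects the fact that the permutahedron is the Voronoi cell of the lattice $A_{n-1}^*$ [CS, Chapter 21]. Averaging over roots of unity is the standard method behind von Sterneck's formula. Cyclic shift arguments for the related problem of tournament score sequences appear in [CDFS, BDK].

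## 2. Two minimizations

For $n=1$, all the sets above have one element, so assume $n\ge2$ in this section. Every shift class has exactly $n$ elements, since $m$ has order $n$ modulo $N$. For a vector $x$ with entries in $\{0,\dots,N-1\}$ and $0<k<n$, we have
$$T^kx=x+N\mathbf 1_S-mk\mathbf 1,\qquad\text{where } S=\{i:x_i<mk\}.\tag{2}$$
A break divisor satisfies $0\le x_i\le g_n-g_{n-1}=m(n-1)-1<N$, so $\mathsf{Break}\subseteq\mathcal D$.

**Lemma 1.** *Every shift class in $\mathcal D$ contains exactly one break divisor.*

*Proof.* Let $x\in\mathbb Z^n$ have sum $g$. For $S\subset[n]$ of size $k$, with $0<k<n$, put
$$x^S=x+N\mathbf 1_S-mk\mathbf 1 .$$
The added vector has $k$ entries $m(n-k)$ and $n-k$ entries $-mk$. So it has sum $0$ and squared length $Nmk(n-k)$. Expanding the square and substituting $g/n=m(n-1)/2-1+1/n$ gives
$$
\begin{aligned}
\|x^S\|^2-\|x\|^2&=2Nx(S)-2mkg+Nmk(n-k)\\
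&=2N\Big(x(S)-g_k+\frac{n-k}{n}\Big).
\end{aligned}\tag{3}
$$
Since $x(S)-g_k$ is an integer and $0<(n-k)/n<1$, *this difference is positive if $x(S)\ge g_k$, and negative otherwise.*

*Existence.* Given a shift class, consider all vectors in $\mathbb Z^n$ that have sum exactly $g$ and whose reduction modulo $N$ lies in the class. There is such a vector: take a member of the class and adjust one coordinate by a multiple of $N$. Choose one, $x$, for which the nonnegative integer $\|x\|^2$ is least. Every $x^S$ is again such a vector, so (3) gives $x(S)\ge g_{|S|}$ for all nonempty proper $S$. Thus $x\in\mathsf{Break}\subseteq\mathcal D$. In particular $x$ is its own reduction, so it lies in the class.

*Uniqueness.* Suppose that $x$ and $y=T^kx$ are both break divisors, with $0<k<n$. They have the same sum, so the set $S$ in (2) has size $k$. Hence $y=x^S$, and (3) gives $\|y\|>\|x\|$. The same argument applied to $x=T^{n-k}y$ gives $\|x\|>\|y\|$, a contradiction. ∎

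The parking condition for $k=n-1$ shows that $\mathsf{Park}\subseteq\{0,\dots,N-1\}^{n-1}$.

**Lemma 2.** *Every shift class in $\{0,\dots,N-1\}^{n-1}$ contains exactly one parking function.*

*Proof.* By (2), passing from $a$ to $T^ka$, with $0<k<n$, changes the sum of the coordinates by
$$N\cdot\#\{i:a_i<mk\}-mk(n-1)=N\Big(\#\{i:a_i<mk\}-k+\frac kn\Big).\tag{4}$$
This is positive if $\#\{i:a_i<mk\}\ge k$, and negative otherwise. So a member of least sum in a class is a parking function. Conversely, a parking function has strictly smaller sum than every other member of its class. ∎

**Proof of (a) and (b).** Send each vector to its shift class. By Lemma 1, this gives an $S_n$-equivariant bijection $\mathsf{Break}\to\widehat{\mathcal D}$, proving (a). By Lemma 2, it also gives an $S_{n-1}$-equivariant bijection
$$\mathsf{Park}\to\{0,\dots,N-1\}^{n-1}/\langle T\rangle .$$
Deleting the last coordinate is a bijection $\mathcal D\to\{0,\dots,N-1\}^{n-1}$ that commutes with $T$ and with $S_{n-1}$. It identifies the two sets of shift classes, proving (b). ∎

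## 3. Counting the orbits

**Proof of (c).** Let $b$ be the number of $S_n$-orbits on $\mathsf{Break}$, and write $c_d=\binom{(m+1)d-1}{md}$.

By Lemma 1, $\mathcal D$ is the disjoint union of the $n$ isomorphic $S_n$-sets $T^k(\mathsf{Break})$, $0\le k<n$. So $\mathcal D$ has $nb$ orbits. These orbits are the $n$-element multisets from $\{0,\dots,N-1\}$ with sum congruent to $g$ modulo $N$. Averaging over the $N$-th roots of unity selects this congruence class:
$$nb=\frac1N\sum_{\zeta^N=1}\zeta^{-g}\,[u^n]\prod_{j=0}^{N-1}\frac1{1-\zeta^ju}.\tag{5}$$

If $\zeta$ has order $e$, the product in (5) is $(1-u^e)^{-N/e}$. Its coefficient of $u^n$ vanishes unless $n=de$ for an integer $d$, and then it equals
$$\binom{md+d-1}{d}=m\,c_d .$$
In that case the list $1,\zeta,\dots,\zeta^{n-1}$ runs $d$ times through the $e$-th roots of unity, whose product is $(-1)^{e-1}$. Therefore
$$\zeta^{\binom n2}=(-1)^{n-d},\qquad\text{and so}\qquad \zeta^{-g}=\zeta^{-m\binom n2+n-1}=\varepsilon^{n+d}\zeta^{-1}.$$
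The sum of $\zeta^{-1}$ over the roots of unity of order $e$ is $\mu(e)$. Since $N=mn$, equation (5) becomes
$$n^2b=\sum_{d\mid n}\varepsilon^{n+d}\mu(n/d)\,c_d.\tag{6}$$
This is the asserted orbit formula.

It remains to compare (6) with definition (1). Lagrange inversion [S, §5.4] says that if $w=t\varphi(w)$ with $\varphi(0)\ne0$, then
$$n[t^n]H(w)=[z^{n-1}]H'(z)\varphi(z)^n$$
for every power series $H$. The series $w=F-1$ satisfies $w=t(1+w)^{m+1}$. Taking $H(z)=\log(1+z)$ gives
$$n[t^n]\log F(t)=[z^{n-1}](1+z)^{(m+1)n-1}=c_n .$$
Applying $n[t^n]\log$ to both sides of (1), we obtain
$$\varepsilon^nc_n=\sum_{d\mid n}\varepsilon^d d^2\,\mathrm{DT}^{m+1}_d\qquad\text{for all }n\ge1.$$
By Möbius inversion, $n^2\,\mathrm{DT}^{m+1}_n$ equals the right side of (6). Hence $b=\mathrm{DT}^{m+1}_n$. ∎

This completes the proof of the theorem.

## 4. A by-product: the character

The character formula [KRT, Corollary 3.9] follows from the same decomposition of $\mathcal D$.

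**Corollary.** *Let $\sigma\in S_n$ have cycle lengths $\lambda_1,\dots,\lambda_\ell$, with greatest common divisor $\delta$. Then $\sigma$ fixes $\delta\, m^{\ell-1}n^{\ell-2}$ break divisors if $\delta=1$, or if $\delta=2$, $m$ is odd and $n\equiv2\pmod4$. Otherwise it fixes none.*

*Proof.* Since $\mathcal D$ consists of $n$ copies of $\mathsf{Break}$, we may count fixed points in $\mathcal D$ and divide by $n$. These fixed points correspond to the solutions $y\in(\mathbb Z/N)^\ell$ of $\sum_i\lambda_iy_i=g$. As $\delta$ divides $n$, and hence $N$, there are $\delta N^{\ell-1}$ solutions if $\delta\mid g$, and none otherwise.

Now $2g\equiv2\pmod n$, so $\delta\mid g$ forces $\delta\le2$. If $\delta=2$, then $n$ is even, and $g$ is even exactly when $m\binom n2$ is odd. This means that $m$ is odd and $n\equiv2\pmod4$. ∎

Taking $\sigma$ to be the identity gives $|\mathsf{Break}|=m^{n-1}n^{n-2}$, the count that the proof in [KRT] needs as an input.
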